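\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\IGR}{\textnormal{\textsc{Min-cost Grid Matching}}}
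\newcommand{\normp}[1]{\lVert #1\rVert_{p}}
\newcommand{\normI}[1]{\lVert #1\rVert_{\infty}}

\title{Matching to the Integer Grid in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In grid matching, $n$ points of $\R^d$ must be moved to distinct points of $\Z^d$ with the least total movement. For the plane, Gao recently showed how to find, in $O(n\log^2n)$ time, $O(n)$ grid points that support an optimal solution under each $\ell_p$ norm. Gao also solved the $\ell_1$ case in expected $\tO(n)$ time, and asked about higher dimensions and other target sets.

In every fixed dimension, we construct in optimal $O(n)$ time a set of $O(n)$ grid points that supports \emph{all} optimal solutions under all $\ell_p$ norms. The construction extends to periodic targets, capacities and obstacles.

Using nearly-linear time minimum-cost flow, we then solve the $\ell_1$ and $\ell_\infty$ cases exactly in expected $\tO(n)$ time in every fixed dimension. For every other rational $p$ we find a $(1+\eps)$-approximation in expected time $n\polylog(n/\eps)$, provided that $d=2$ or that the inputs have $O(\log\log n)$ fractional bits. The same method computes the Euclidean earth mover's distance between $d$-dimensional histograms to high accuracy in nearly-linear time. Finally, for an arbitrary norm given by an oracle, high accuracy takes nearly-linear time in the plane but $\Theta(n^2)$ evaluations in every dimension $d\ge3$.
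\end{abstract}

\section{Introduction}

We consider the problem of spreading points onto a grid. Fix a dimension $d\ge2$ and a norm $N$ on $\R^d$. Given points $h_1,\ldots,h_n\in\R^d$, not necessarily distinct, we seek an injection
\[
  \mu:[n]\hookrightarrow\Z^d
  \qquad\text{that minimizes}\qquad
  \sum_{i=1}^n N(\mu(i)-h_i).
\]
An algorithm must first cut the infinite grid down to a finite set of candidates. It must then optimize over them without inspecting all input--candidate pairs.

Gao~\cite{Gao} carried out both steps for $d=2$. The candidate set of that paper has size $O(n)$, takes $O(n\log^2n)$ time to build, and supports some optimal assignment for each $\ell_p$ norm. It leads to an exact algorithm for $\ell_1$ with expected time $\tO(n)$, and to a $(1+\eps)$-approximation for integer $p$ in time $\tO(n^{3/2}\log(1/\eps))$. The paper ends by asking for equally small candidate sets in higher dimensions, for periodic targets, and with capacities or obstacles.

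We give such candidate sets and bring the construction time down to $O(n)$. We then extend the nearly-linear time algorithm to every dimension and, with a restriction on the input precision when $d\ge3$, to the curved $\ell_p$ norms. We also show that an extension to all norms exists in the plane and in no higher dimension. Other target sets are treated in Appendix~\ref{sec:variants}.

\subsection{Our Results}

We use the model of~\cite{Gao}: a word-RAM in which each coordinate occupies $O(1)$ words and has $B=O(\log n)$ fractional bits. In our bounds, $\tO(\cdot)$ hides powers of $\log(n/\eps)$, or of $\log n$ for exact algorithms.

\begin{definition}
We refer to the problem above as \IGR. For an integer $\kappa\ge1$, the norm $N$ is \emph{$\kappa$-balanced} if $\normI{x}\le N(x)\le\kappa\normI{x}$ for all $x$.
\end{definition}

All $\ell_p$ norms are $d$-balanced, so the next theorem applies to all of them at once.

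\begin{theorem}[Universal candidate set in linear time]\label{thm:candidates}
Fix $d$ and $\kappa$. A deterministic algorithm lists a set $\calC\subseteq\Z^d$ such that:
\begin{enumerate}[label=(\roman*)]
\item for every $\kappa$-balanced norm, every optimal assignment takes all its values in $\calC$;
\item $|\calC|\le(200\kappa)^dn$;
\item the running time is $O(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Tightness]
An assignment uses $n$ distinct grid points, so both the size and the time are optimal up to constant factors.
\end{remark}

Our second theorem concerns the optimization step. It calls the minimum-cost flow algorithm of Wice~\cite{Wice}, stated below as Theorem~\ref{thm:flow}.

\begin{theorem}[Grid matching in nearly-linear time]\label{thm:main}
Fix $d\ge2$ and $p\in[1,\infty]$, rational if finite, and let $0<\eps\le1$. There are Las Vegas algorithms for \IGR{} under $\ell_p$ that return:
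\begin{enumerate}[label=(\roman*)]
\item an optimal assignment in expected $\tO(n)$ time, if $p\in\{1,\infty\}$;
\item a $(1+\eps)$-approximation in expected $\tO(2^{dB}n)$ time, for every $d$ and $p$; this is $\tO(n)$ when $B=O(\log\log n)$;
\item a $(1+\eps)$-approximation in expected $\tO(n)$ time, for every $p$ and every $B=O(\log n)$, if $d=2$.
\end{enumerate}
\end{theorem}

Given Theorems~\ref{thm:candidates} and~\ref{thm:flow}, part (i) needs only range trees, as in~\cite[Appendix A]{Gao}. Part (iii) lowers the exponent of $n$ in~\cite[Corollary 1.5]{Gao} from $3/2$ to $1$, at the price of more factors of $\log(1/\eps)$. Part (ii) is our main algorithmic contribution, and its proof also applies to finite grids.

\begin{corollary}[Earth mover's distance on a grid]\label{cor:emd}
Fix $d$ and $p$ as above. Given two nonnegative integer weightings of $\{1,\ldots,L\}^d$ with the same total $M$, a $(1+\eps)$-optimal transport plan under $\ell_p$ can be found in expected time $L^d\polylog(LM/\eps)$.
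\end{corollary}

One would like a single algorithm of this speed for all norms, all dimensions and all $B=O(\log n)$. This is impossible if the norm is accessed through its values.

\begin{theorem}[Arbitrary norms]\label{thm:oracle}
Suppose that a $\kappa$-balanced norm is given by an evaluation oracle, with $\kappa$ fixed.
\begin{enumerate}[label=(\roman*)]
\item For $d=2$, a $(1+\eps)$-approximation can be found in expected $\tO(n)$ time.
\item For each $d\ge3$ and $\kappa\ge7$ there is a constant $C$ such that, for infinitely many $n$, any algorithm that finds a $(1+n^{-C})$-approximation with probability at least $2/3$ makes $\Omega(n^2)$ evaluations in the worst case.
\end{enumerate}
\end{theorem}

The lower bound is tight, because $n|\calC|=O(n^2)$ evaluations determine an optimal assignment. It does not apply to the $\ell_p$ norms themselves. Thus one case remains open: we have no nearly-linear time high-accuracy algorithm when $d\ge3$, $1<p<\infty$ and $B=\omega(\log\log n)$ hold together.

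\subsection{Technical Overview}

\paragraph{Heavy cubes.}
If an input moves a distance $r$ in an optimal assignment, then $\Omega(r^d)$ grid points near it are occupied. Their occupants may have come from far away, which is why~\cite{Gao} prunes in rounds. We instead pass to the longest move that starts within four times its own length of the given input. The occupants around the start of that move must originate nearby, so some dyadic cube at that scale has constant input density. The maximal cubes of this kind have total volume $O(n)$; see Section~\ref{sec:candidates}.

\paragraph{Covers.}
We do not represent distances exactly by a sparse network. We keep a feasible dual solution and represent only the \emph{slacks}, up to a factor $K$. One flow computation then shrinks the duality gap by a factor $1-\Omega(1/K)$. It therefore suffices to build, for each threshold $t$, a small network that connects all pairs of slack at most $t$ and no pair of slack above $Kt$; see Section~\ref{sec:flow}.

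\paragraph{Tubes.}
For $\ell_p$, we group the pairs of small slack into tubes so thin that the norm is almost linear on each. If two such tubes meet in the middle, they are nearly parallel, since otherwise swapping endpoints would produce a negative slack. Their middle parts therefore have bounded overlap. Their ends can overlap heavily, but taking midpoints maps the grid points at an end injectively to half-integer points in the middle. Hence the tubes have linear total size; see Section~\ref{sec:tubes}.

\paragraph{Arbitrary norms.}
In the plane, we write the slack as a sum of $O(\log n)$ nonnegative differences of lower envelopes along a separating line. In dimension three or more, a norm can make $\Theta(n^2)$ pairs tie and hide a discount on any one of them; see Section~\ref{sec:oracle}.

\subsection{Related Work}

\paragraph{Grid Matching.}
The closest work is~\cite{Gao}, which also surveys applications in chip design and visualization. We take from it the observation that a long move forces an occupied ball, the idea of charging candidates to dense regions, and the use of dummy points to block sites. Our heavy cubes are the stopping cubes of the Calder\'on--Zygmund decomposition~\cite{CZ}. McDonald~\cite{McDonald} gives practical methods for the planar problem with squared distances.

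\paragraph{Finite Geometric Matching and Transportation.}
In fixed dimension, transportation has a nearly-linear time approximation scheme whose dependence on $1/\eps$ is polynomial~\cite{FoxLu}. The matching algorithms with logarithmic dependence in~\cite{SA,ACX} perform about $n^{3/2}$ weighted nearest-neighbor operations. For histograms on $L^d$ cells and squared Euclidean cost, there is an exact network with $O(L^{d+1})$ arcs~\cite{ABGV,JP}. It relies on the cost being a sum over the coordinates, which fails for $\ell_p$ norms with $p>1$. Multiscale sparsification is also used in numerical solvers~\cite{Schmitzer}.

\paragraph{Scaling and Sparse Representations.}
Our outer loop is a relative of cost scaling~\cite{GT} and of boosting for transshipment~\cite{Zuzic}. Cabello et al.~\cite{CCCK} combine biclique covers with fast flow algorithms for geometric matching. Lemma~\ref{lem:overlap} is a discrete form of the Lipschitz estimate for transport rays~\cite{CFM}, and counting segments by their midpoints is familiar from grid drawing~\cite{BCMW}. Our planar construction was suggested by Thorup's oracles for planar digraphs~\cite{Thorup}, although it does not use them.

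\section{Preliminaries}\label{sec:prelim}

Hidden constants may depend on $d$, $\kappa$ and $p$. We write $f\asymp g$ when $f=O(g)$ and $g=O(f)$. A \emph{dyadic cube} of side $R\in\{1,2,4,\ldots\}$ is a set $R(v+[0,1)^d)$ with $v\in\Z^d$; those of side $1$ are \emph{unit cells}. For a cube or interval $Q$ and a number $k$, we write $Q^{(k)}$ for the concentric copy of $Q$ that is $k$ times as wide.

\paragraph{Computational Model.}
Words have $\Theta(\log n)$ bits. After an integer translation, all input coordinates are nonnegative. The optimization algorithms use rationals of $O(\log(n/\eps))$ bits. For fixed rational $p$, they also compare algebraic numbers of bounded degree formed from $O(1)$ such rationals. Each such operation takes $\tO(1)$ time. In Theorem~\ref{thm:oracle}, the oracle returns exact real values, on which arithmetic and comparisons have unit cost.

\paragraph{Minimum-cost Flow.}
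We use the following result from a recent preprint.

\begin{theorem}[{Wice~\cite[Theorem 2.1]{Wice}}]\label{thm:flow}
Consider a feasible minimum-cost flow instance with $m$ vertices and arcs in total, whose capacities, costs and demands are integers of absolute value at most $W$. An integral optimal flow, together with integral vertex prices certifying its optimality, can be found in expected time $m\polylog(m+W)$.
\end{theorem}

One may instead use the flow algorithm of Chen et al.~\cite{CKLPGS} and compute prices by~\cite{BNW}. For $\eps\ge n^{-O(1)}$, this multiplies our optimization times by $n^{o(1)}$. Theorems~\ref{thm:candidates} and~\ref{thm:oracle}(ii) use no flow algorithm.

\paragraph{Stable Assignments.}
Only finitely many assignments have cost below a given bound, so an optimum exists.

\begin{definition}[Stable assignment]
An assignment $\mu$ is \emph{stable} if
$\normI{\mu(i)-h_i}\le\kappa\normI{z-h_i}$
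for every $i$ and every unused grid point $z$.
\end{definition}

An optimal assignment under a $\kappa$-balanced norm is stable, since otherwise moving $h_i$ to $z$ would lower its cost.

\section{Optimal-Size Candidates in Linear Time}\label{sec:candidates}

\subsection{Heavy Cubes}

\begin{definition}[Heavy cube]
A dyadic cube of side $R$ is \emph{heavy} if it contains at least
$k_R=\lceil (R/(40\kappa))^d\rceil$
inputs, counted with multiplicity.
\end{definition}

The next lemma places every move of a stable assignment near a heavy cube.

\begin{lemma}[Localization]\label{lem:local}
For every stable $\mu$ and every $i$, some heavy cube $Q$ satisfies $h_i,\mu(i)\in Q^{(5)}$.
\end{lemma}

\begin{proof}
All distances in this proof are in $\ell_\infty$. Put $r_j=\normI{\mu(j)-h_j}$, and call $j$ \emph{eligible} if $\normI{h_j-h_i}\le4r_j$. The index $i$ is eligible. Choose an eligible $j$ with $r=r_j$ as large as possible, so that $r\ge r_i$.

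If $r<4\kappa$, take a power of two $R\in[4\kappa,8\kappa)$. Then $k_R=1$, and the dyadic cube of side $R$ containing $h_i$ has the required property.

Suppose that $r\ge4\kappa$, and put $\lambda=r/(2\kappa)\ge2$. By stability, all grid points within distance $\lambda$ of $h_j$ are used. This ball contains at least $(2\lambda-2)^d\ge\lambda^d$ whole unit cells, so at least $\lambda^d$ inputs are assigned into it. Let $h_k$ be one of them. If $r_k>2r$, then
\[
  \normI{h_k-h_i}\le r_k+\lambda+4r\le r_k+\tfrac92r<4r_k,
\]
so $k$ is eligible, contrary to the choice of $j$. Hence $r_k\le2r$, and $\normI{h_k-h_j}\le\frac52r$.

Take a power of two $R\in[5r,10r)$. The ball of radius $\frac52r$ around $h_j$ meets at most $2^d$ dyadic cubes of side $R$. One of these cubes, $Q$, contains at least $(\lambda/2)^d\ge(R/(40\kappa))^d$ inputs and is therefore heavy. Both $h_i$ and $\mu(i)$ are within distance $\frac52r+4r+r<2R$ of $Q$, so both lie in $Q^{(5)}$.
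\end{proof}

\subsection{The Candidate Set}

A heavy cube has side at most $40\kappa n^{1/d}$, so it lies in a maximal heavy cube. Let $\calQ$ be the family of maximal heavy cubes, and define
\[
  \calC=\bigcup_{Q\in\calQ}\bigl(Q^{(5)}\cap\Z^d\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
If $Q\subseteq\widehat Q$, then $Q^{(5)}\subseteq\widehat Q^{(5)}$. The cube in Lemma~\ref{lem:local} can therefore be taken from $\calQ$, which proves (i).

\proofpart{Size.}
The cubes of $\calQ$ are disjoint. Writing $R_Q$ for the side of $Q$, we obtain
\begin{equation}\label{eq:volume}
  |\calC|\le\sum_{Q\in\calQ}(5R_Q)^d
  \le(200\kappa)^d\sum_{Q\in\calQ}|\{i:h_i\in Q\}|
  \le(200\kappa)^dn.
\end{equation}

\proofpart{Construction time.}
For each input, interleave the bits of the integer parts of its coordinates. This takes constant time per input, using a table indexed by strings of $\lceil\frac12\log_2n\rceil$ bits. Radix-sort the resulting $O(\log n)$-bit keys in $O(n)$ time. The inputs of each dyadic cube now occupy consecutive positions.

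Process the powers of two $R\le40\kappa n^{1/d}$ in decreasing order. For each position $m$ divisible by $k_R$ whose input is unmarked, let $Q$ be the dyadic cube of side $R$ containing that input. Two binary searches among the positions $m-k_R,\ldots,m+k_R$ decide whether $Q$ is heavy. If it is, output $Q$ and mark all its inputs by scanning.

Every heavy cube of side $R$ occupies a position divisible by $k_R$. That position is already marked exactly when the cube, or a larger heavy cube containing it, has been output. Thus the output is $\calQ$. Each input is marked at most once, and the searches take
\[
  O\Bigl(\sum_R\frac{n}{k_R}(1+\log k_R)\Bigr)=O(n)
\]
time, because $k_R$ grows geometrically after $O(1)$ values of $R$. Finally, list the grid points of each $Q^{(5)}$ and remove duplicates by radix sort. By \eqref{eq:volume}, this takes $O(n)$ time.
\end{proof}

\section{The Flow Reduction}\label{sec:flow}

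This section reduces optimization to a reachability problem. As a first application, we treat $\ell_1$ and $\ell_\infty$.

\subsection{Covers}

A \emph{transportation instance} is a bipartite graph $(A,Z,E)$ with integer edge costs $c\in[0,W]$, positive integer supplies on $A$, and positive integer demands on $Z$. Supplies and demands have the same total $M$. A \emph{plan} is a nonnegative integral flow on $E$ that meets them, and we assume that one exists. A \emph{potential} $y\in\Z^{A\cup Z}$ is \emph{feasible} if the \emph{slack}
\[
  s(a,z)=c(a,z)+y_a-y_z
\]
is nonnegative on $E$. The total slack of a plan differs from its cost by an amount that depends only on $y$.

\begin{definition}[Cover]
Fix a feasible potential and $t\in\{1,2,4,\ldots\}$. A \emph{$t$-cover} of $E'\subseteq E$ with \emph{stretch} $K$ is an acyclic digraph on vertices of $A\cup Z$ and new vertices, in which no arc enters $A$ or leaves $Z$, such that:
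\begin{enumerate}[label=(\roman*)]
\item if $(a,z)\in E'$ and $s(a,z)\le t$, then $a$ reaches $z$;
\item if $a\in A$ reaches $z\in Z$, then $(a,z)\in E'$ and $s(a,z)\le Kt$.
\end{enumerate}
Its \emph{depth} is the largest number of arcs on a path.
\end{definition}

When we unite covers, we keep their new vertices disjoint. Every path then stays in one cover, so a union of $t$-covers is a $t$-cover of the union of the edge sets.

\begin{lemma}[Refinement]\label{lem:refine}
Suppose that a $t$-cover of $E$ with stretch $K\ge1$ and depth at most $H$ can be built in time $T\ge|A|+|Z|$, whenever $t$ and the entries of the feasible potential have $O(\log(KMW))$ bits. Then a plan whose cost exceeds the optimum by at most $5K^2M$ can be found in expected time $KHT\polylog(TKMW)$.
\end{lemma}

\begin{proof}
Let $U$ be the least power of two above $MW$. Let $g$ denote the minimum total slack of a plan under the current potential. We start with $y=0$, so $g<U$, and $g$ will never increase.

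\proofpart{One round.}
Unite the $t$-covers for $t=1,2,4,\ldots,U$. In the $t$-cover, give cost $\lfloor t/2\rfloor$ to the arcs leaving $A$ and cost $0$ to all other arcs. Add one extra vertex, with an arc of cost $U$ from each $a\in A$ and an arc of cost $0$ to each $z\in Z$. Give every arc capacity $M+1$. The network is acyclic, so no flow saturates an arc.

Each $(a,z)\in E$ is joined by a path of cost at most $s(a,z)$. Indeed, if $s(a,z)\le U$ we use the cover with the least $t\ge s(a,z)$, and otherwise we use the extra vertex. Thus the minimum cost $\phi$ of a flow meeting the supplies and demands satisfies $\phi\le g<U$.

Compute an integral optimal flow by Theorem~\ref{thm:flow}. It avoids the extra vertex. Decompose it by repeatedly removing the bottleneck amount along an $A$--$Z$ path. Each removal empties an arc and takes $O(H)$ steps. The paths define a plan. Since $t\le2\lfloor t/2\rfloor+1$, its total slack $g_1$ satisfies
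\begin{equation}\label{eq:round}
  g\le g_1\le2K\phi+KM.
\end{equation}

\proofpart{Updating the potential.}
Let $y'_v$ be the least cost of a path, possibly empty, that ends at $v$ in the residual network. The certifying prices make all reduced residual costs nonnegative, so Dijkstra's algorithm computes $y'$. Negative residual arcs enter $A$, so $-MU\le y'_v\le0$.

Along each arc, $y'$ increases by at most the cost of the arc, with equality if the arc carries flow. The inequality gives $y'_z-y'_a\le s(a,z)$ on $E$, so $y+y'$ is feasible. The equality shows that replacing $y$ by $y+y'$ lowers the total slack of every plan by exactly $\phi$. We make this replacement. By \eqref{eq:round}, the new value $g'=g-\phi$ satisfies
\[
  g'-KM\le\Bigl(1-\frac1{2K}\Bigr)(g-KM).
\]
After $\lceil2K\ln U\rceil$ rounds we have $g\le2KM$. In the next round, \eqref{eq:round} and $\phi\le g$ give $g_1\le5K^2M$. The cost of that plan exceeds the optimum by $g_1-g\le5K^2M$.
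\end{proof}

\subsection{From Grid Matching to Covers}

Let $A$ be the set of distinct input locations, with their multiplicities as supplies. Let $Z$ be a disjoint copy of $\calC$ with unit demands, so that $M=|\calC|$. For $Q\in\calQ$, the \emph{block} of $Q$ is $A_Q\times Z_Q$, where $A_Q=A\cap Q^{(5)}$ and $Z_Q=Z\cap Q^{(5)}$. Let $E$ be the union of the blocks. If $M>n$, add a source of supply $M-n$, joined to all of $Z$ at cost $0$.

Plans give assignments, and by Lemma~\ref{lem:local} every optimal assignment comes from a plan. A point lies in at most $5^d$ cubes $Q^{(5)}$ of each side length. Together with \eqref{eq:volume}, this shows that the sets $A_Q,Z_Q$ can be listed in $\tO(n)$ time and that
\begin{equation}\label{eq:blocks}
  \sum_{Q\in\calQ}(|A_Q|+|Z_Q|)=O(n\log n).
\end{equation}

From here through Section~\ref{sec:plane}, \emph{all coordinates are multiplied by $2^B$}, so that $A$ and $Z$ consist of integer points. For a positive integer $\Lambda$, we use the costs
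\[
  c(a,z)=\lfloor\Lambda N(z-a)\rfloor.
\]
In statements about covers, $\tO(\cdot)$ hides powers of the bit lengths of the coordinates, $\Lambda$, $y$ and $t$.

\begin{lemma}[Reduction to blocks]\label{lem:reduction}
Suppose that, for every $\Lambda$, every feasible $y$ and every $t$, we can build $t$-covers of all blocks with stretch and depth $O(\log n)$ in total time $\tO(T)$, where $n\le T\le n^{O(1)}$. Then a $(1+\eps)$-approximate assignment can be found in expected $\tO(T)$ time. If $N$ is integral on $\Z^d$, the assignment is optimal.
\end{lemma}

\begin{proof}
Cover the edges of the added source by testing each one. Let $K$ be the stretch, put $\Lambda=\lceil8K^2M/\eps\rceil$, and apply Lemma~\ref{lem:refine}. Rounding changes the cost of a plan by at most $M$. In the scaled coordinates, the total $N$-length of the output therefore exceeds the optimum by at most $(5K^2M+M)/\Lambda<\eps\le1$. If all lengths are integers, the output is optimal. In general, a nonzero total length is at least $1$. So the output has cost $0$ if the optimum is $0$, and it is a $(1+\eps)$-approximation otherwise.
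\end{proof}

\subsection{A Warm-Up: \texorpdfstring{$\ell_1$ and $\ell_\infty$}{L1 and L-infinity}}

Call a nonempty product $A'\times Z'\subseteq E$ \emph{$\eta$-flat} if
\[
  |s(a,z)+s(a',z')-s(a,z')-s(a',z)|\le\eta
  \qquad(a,a'\in A',\ z,z'\in Z').
\]
The potential cancels in this expression, and so does any linear function of $z-a$.

\begin{lemma}[Flat products]\label{lem:flat}
Let $A'\times Z'$ be $\eta$-flat. In $\tO(|A'|+|Z'|)$ time we can find a pair whose slack is within $\eta$ of the minimum on $A'\times Z'$, and a $t$-cover of depth at most $2$ and stretch $4+5\eta/t$.
\end{lemma}

\begin{proof}
Pick any $z_0\in Z'$. Let $a_1$ minimize $s(\cdot,z_0)$ on $A'$, and let $z_1$ minimize $s(a_1,\cdot)$ on $Z'$. Every pair $(a,z)$ satisfies
\[
  s(a_1,z_1)\le s(a_1,z)\le s(a,z)+s(a_1,z_0)-s(a,z_0)+\eta\le s(a,z)+\eta.
\]
Create one new vertex. Give it an arc from each $a$ with $s(a,z_1)\le2t+2\eta$, and an arc to each $z$ with $s(a_1,z)\le2t+2\eta$. If $s(a,z)\le t$, then $s(a_1,z_1)\le t+\eta$, and flatness gives $s(a,z_1)+s(a_1,z)\le2t+2\eta$. Both terms are nonnegative, so both arcs are present. Conversely, if both arcs are present, flatness gives $s(a,z)\le4t+5\eta$.
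\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Both norms have the form $N(x)=\max_j\langle\nu_j,x\rangle$ for $O(1)$ integer vectors $\nu_j$. The index $j$ attains the maximum at $z-a$ exactly when
\[
  \langle\nu_j-\nu_l,z\rangle\ge\langle\nu_j-\nu_l,a\rangle\qquad\text{for all }l.
\]
This is a dominance relation in constant dimension. A range tree~\cite{Lueker} writes it as a union of products whose factors have total size $\tO(|A_Q|+|Z_Q|)$, within the same time bound. Each product is $0$-flat. Apply Lemma~\ref{lem:flat}, \eqref{eq:blocks}, and Lemma~\ref{lem:reduction} with $\eps=1$.
\end{proof}

\subsection{Separated Products}

For other norms, we first split each block by a well-separated pair decomposition~\cite{CK}. A nonempty product $A'\times Z'\subseteq E$ is \emph{separated at scale $r$} if, after an integer translation and a signed permutation of the axes,
\begin{equation}\label{eq:separated}
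  A'\subseteq[0,r]^d,\qquad Z'\subseteq[0,r]^d+rw,\qquad
  w\in\Z^d,\quad w_d\ge4,\quad\normI{w}\le8.
\end{equation}
Signed permutations preserve the $\ell_p$ norms and the class of $\kappa$-balanced norms.

\begin{lemma}[Separation]\label{lem:separate}
Let a block lie in a cube of side $L\ge2$. In $\tO(|A_Q|+|Z_Q|)$ time it can be written as a union of $O(|A_Q|)$ single pairs and some separated products. Each point occurs in $O(\log L)$ products, and their scales are positive integers with $\sum r^d=O(L^d\log L)$.
\end{lemma}

\begin{proof}
List the pairs with $\normI{z-a}<4$ singly. Any other pair satisfies $4r\le\normI{z-a}<8r$ for a power of two $r\le L$. The dyadic cubes of side $r$ containing $a$ and $z$ then differ by a translation $rw$ with $4\le\normI{w}\le8$. Take the nonempty products given by all such pairs of cubes. For each $r$, the block meets $O((L/r)^d)$ cubes, and each cube has $O(1)$ partners.
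\end{proof}

\section{Covers for \texorpdfstring{$\ell_p$}{Lp} in Every Dimension}\label{sec:tubes}

Fix a rational $p\in(1,\infty)$ and a separated product as in \eqref{eq:separated}. Our goal is the following.

\begin{proposition}[Tube cover]\label{prop:tubes}
Under $\ell_p$, a product separated at scale $r$ has a $t$-cover of stretch $O(1)$ and depth at most $2$ that can be built in $\tO(r^d)$ time.
\end{proposition}

Let $S=[0,r]^d+rw/2$ be the \emph{middle cube}. The \emph{slope} of a vector $v$ with $v_d>0$ is $\sigma(v)=(v_1,\ldots,v_{d-1})/v_d$. Call $v$ \emph{steep} if $r\le v_d\le9r$ and $\normI{\sigma(v)}\le5$. For $a\in A'$, $x\in S$ and $z\in Z'$, the vectors $x-a$, $z-x$ and $z-a$ are all steep.

\subsection{Curvature of the Norm}

Near the coordinate hyperplanes, the curvature of the $\ell_p$ sphere vanishes or blows up. We compensate by a change of variable. Put
\[
  V(\alpha)=\sgn(\alpha)|\alpha|^{p/2},
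  \qquad
  \rho(u,v)^2=\sum_{k<d}\bigl(V(\sigma_k(u))-V(\sigma_k(v))\bigr)^2.
\]
For fixed $\gamma>-1$ and $(\alpha,\beta)\ne(0,0)$, we have
\begin{equation}\label{eq:integral}
  \int_0^1|\beta+\lambda(\alpha-\beta)|^\gamma\,d\lambda
  \asymp\int_0^1(1-\lambda)|\beta+\lambda(\alpha-\beta)|^\gamma\,d\lambda
  \asymp(|\alpha|+|\beta|)^\gamma.
\end{equation}
Indeed, all three functions are homogeneous of degree $\gamma$, and are positive and continuous away from the origin. Taking $\gamma=p/2-1$ gives
\begin{equation}\label{eq:V}
  |V(\alpha)-V(\beta)|\asymp|\alpha-\beta|\,(|\alpha|+|\beta|)^{p/2-1}.
\end{equation}

Let $\nabla_v$ be the gradient of $\normp{\cdot}$ at $v$. We need to estimate the error of linearizing the norm and the excess in the triangle inequality:
\[
  D(u,v)=\normp{u}-\langle\nabla_v,u\rangle,
  \qquad
  \ex(u,v)=\normp{u}+\normp{v}-\normp{u+v}.
\]

\begin{lemma}[Curvature]\label{lem:curvature}
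If $u$ and $v$ are steep, then $D(u,v)\asymp r\rho(u,v)^2$. If $u+v$ is also steep, then $\ex(u,v)\asymp r\rho(u,v)^2$.
\end{lemma}

\begin{proof}
Let $G(\sigma)=(1+\sum_k|\sigma_k|^p)^{1/p}$, and put $\alpha=\sigma(u)$, $\beta=\sigma(v)$ and $e=\alpha-\beta$. Since $\normp{u}=u_dG(\alpha)$, we have
\[
  D(u,v)=u_d\bigl(G(\alpha)-G(\beta)-\langle\nabla G(\beta),e\rangle\bigr).
\]
Omit from all sums any coordinate with $\alpha_k=\beta_k=0$. Along the segment from $\beta$ to $\alpha$, the function $G$ has an absolutely continuous derivative. Almost everywhere, its second derivative in direction $e$ is
\[
  (p-1)G^{1-p}\Bigl[\sum_k|\sigma_k|^{p-2}e_k^2
  -G^{-p}\Bigl(\sum_k\sgn(\sigma_k)|\sigma_k|^{p-1}e_k\Bigr)^2\Bigr].
\]
By Cauchy--Schwarz, the squared sum is at most $(G^p-1)\sum_k|\sigma_k|^{p-2}e_k^2$. The bracket thus lies between $G^{-p}$ times its first sum and that sum itself. Moreover, $G\asymp1$ on $[-5,5]^{d-1}$. Taylor's formula with integral remainder, \eqref{eq:integral} with $\gamma=p-2$, and \eqref{eq:V} now give
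\[
  D(u,v)\asymp r\sum_ke_k^2(|\alpha_k|+|\beta_k|)^{p-2}\asymp r\rho(u,v)^2.
\]
For the second claim, note that $\ex(u,v)=D(u,u+v)+D(v,u+v)$. Each $\sigma_k(u+v)$ lies between $\sigma_k(u)$ and $\sigma_k(v)$, and $V$ is increasing. Hence $\rho(u,u+v)^2+\rho(v,u+v)^2\asymp\rho(u,v)^2$.
\end{proof}

\subsection{The Tube Hierarchy}

Define the \emph{mass} $\omega(I)$ of an interval $I$ as the length of $V(I)$. By \eqref{eq:V},
\[
  \omega(I)\asymp|I|\,\bigl(\max_{\alpha\in I}|\alpha|\bigr)^{p/2-1}.
\]
Since $\max_I|\alpha|\ge|I|/2$, it follows that $\omega(I^{(21)})=O(\omega(I))$. In particular, each half of an interval carries at least a fixed positive fraction of its mass.

For a power of two $t$, put $\delta_t=\sqrt{t/(\Lambda r)}$. Start with $[-8,8]$, and repeatedly bisect every interval of mass greater than $\delta_t$. Let $\calI_t$ be the resulting family of closed intervals. Each has mass at most $\delta_t$, and mass $\Omega(\delta_t)$ unless $\calI_t=\{[-8,8]\}$. The family $\calI_t$ refines $\calI_{2t}$, with $O(1)$ bisections inside each interval.

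\begin{definition}[Tube]
A \emph{tube of level $t$} is specified by choosing, for each $k<d$, an interval $I_k\in\calI_t$ and an interval $J_k$ of the same length obtained from $[-8,8]$ by bisections. Its points form the convex set
\[
  \tau=\{x:\ 0\le x_d\le9r,\ \ x_k\in rJ_k+x_dI_k\text{ for all }k<d\}.
\]
We write $A_\tau=A'\cap\tau$ and $Z_\tau=Z'\cap\tau$.
\end{definition}

Thus a tube is swept by the lines with slopes in $\prod_kI_k$ and intercepts in $\prod_krJ_k$. Its \emph{parent} is the tube of level $2t$ whose intervals contain its own. A tube lies inside its parent and has $O(1)$ children.

\begin{lemma}[Tubes are flat]\label{lem:tubeflat}
Let $\tau$ be a tube of level $t$. If $x,x'\in\tau$ and $x'-x$ is steep, then $\sigma_k(x'-x)\in I_k^{(21)}$ for all $k<d$. Any two such differences $u,v$ satisfy $\rho(u,v)=O(\delta_t)$. If $A_\tau\times Z_\tau$ is nonempty, it is $C_0t$-flat for a constant $C_0$.
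\end{lemma}

\begin{proof}
Write $x_k=r\beta+x_d\alpha$ and $x'_k=r\beta'+x'_d\alpha'$, with $\alpha,\alpha'\in I_k$ and $\beta,\beta'\in J_k$. Then
\[
  |\sigma_k(x'-x)-\alpha|
  =\frac{|r(\beta'-\beta)+x'_d(\alpha'-\alpha)|}{x'_d-x_d}\le10|I_k|.
\]
This proves the first claim. The second follows from $\omega(I_k^{(21)})=O(\delta_t)$. For the third, fix one difference $v\in Z_\tau-A_\tau$. By Lemma~\ref{lem:curvature}, on $A_\tau\times Z_\tau$ the cost $c(a,z)$ differs from the linear function $\Lambda\langle\nabla_v,z-a\rangle$ by at most $1+O(\Lambda r\delta_t^2)=O(t)$.
\end{proof}

\subsection{The Packing Argument}

Call a tube $\tau$ of level $t$ \emph{tight} if some pair in $A_\tau\times Z_\tau$ has slack at most $(C_0+1)t$. The next lemma uses the feasibility of the potential.

\begin{lemma}[Bounded overlap]\label{lem:overlap}
Every point of the middle cube lies in $O(1)$ tight tubes of each level.
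\end{lemma}

\begin{proof}
We may assume that $\calI_t\ne\{[-8,8]\}$, since otherwise there is only one tube. Let $x\in S$ lie in tight tubes $\tau$ and $\tau'$, with witnessing pairs $(a,z)$ and $(a',z')$. Expanding the definition of $\ex$ gives
\begin{align*}
  \ex(x-a,z'-x)+\ex(x-a',z-x)
  ={}&\ex(x-a,z-x)+\ex(x-a',z'-x)\\
  &+\normp{z-a}+\normp{z'-a'}-\normp{z'-a}-\normp{z-a'}.
\end{align*}
The first two terms on the right are $O(r\delta_t^2)$ by Lemmas~\ref{lem:curvature} and~\ref{lem:tubeflat}. The second line is at most
\[
  \frac{s(a,z)+s(a',z')-s(a,z')-s(a',z)+2}{\Lambda}=O(t/\Lambda)=O(r\delta_t^2),
\]
because the two crossed pairs belong to $E$ and have nonnegative slack. Both terms on the left are nonnegative. Lemma~\ref{lem:curvature} therefore gives $\rho(x-a,z'-x)=O(\delta_t)$.

Let $I'_k,J'_k$ be the intervals of $\tau'$. We have $\sigma_k(x-a)\in I_k^{(21)}$ and $\sigma_k(z'-x)\in(I'_k)^{(21)}$. Hence the convex hull of $I_k\cup I'_k$ has mass $O(\delta_t)$. Every member of $\calI_t$ has mass $\Omega(\delta_t)$, so for fixed $\tau$ there are $O(1)$ choices of $I'_k$. Given $I'_k$, the interval $J'_k$ must meet $(x_k-x_dI'_k)/r$, which has length at most $9|J'_k|$. This leaves $O(1)$ choices of $J'_k$.
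\end{proof}

We now use the fact that both $A'$ and $Z'$ consist of integer points.

\begin{lemma}[Total size]\label{lem:total}
The tight tubes of one level satisfy $\sum_\tau(|A_\tau|+|Z_\tau|)=O(r^d)$.
\end{lemma}

\begin{proof}
Fix a point $z_\tau\in Z_\tau$ in each tight tube. The midpoints $(a+z_\tau)/2$, for $a\in A_\tau$, are distinct points of $S\cap\frac12\Z^d$. They lie in $\tau$ by convexity. The set $S\cap\frac12\Z^d$ has $(2r+1)^d$ points, each in $O(1)$ tight tubes by Lemma~\ref{lem:overlap}. Hence $\sum_\tau|A_\tau|=O(r^d)$. The same argument applies to $Z_\tau$.
\end{proof}

\subsection{The Final Cover}

\begin{proof}[Proof of Proposition~\ref{prop:tubes}]
Start at the least level $t_0\ge t$ that has a single tube, and descend to level $t$. To \emph{examine} a tube $\tau$ of level $t'$, compute $A_\tau$ and $Z_\tau$ by filtering the lists of its parent, or $A'$ and $Z'$ at the top level. If both are nonempty, apply Lemma~\ref{lem:flat} with $\eta=C_0t'$. Keep $\tau$ if the pair found has slack at most $(C_0+1)t'$. At the next level, examine the children of the kept tubes. At level $t$, output the union of the $t$-covers that Lemma~\ref{lem:flat} gives for the kept tubes. The stretch is $4+5C_0$.

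Kept tubes are tight, and each has $O(1)$ children. By Lemma~\ref{lem:total}, each of the $O(\log(2\Lambda r))$ levels takes $\tO(r^d)$ time.

It remains to show that every pair with $s(a,z)\le t$ is connected. The line through $a$ and $z$ has slopes in $[-3,3]$ and intercepts in $[-3r,4r]$. So some tube of level $t$ contains both points. This tube and all its ancestors contain a pair of slack at most $t$. By Lemma~\ref{lem:flat} they are all kept, and $a$ reaches $z$ in the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:emd}]
By part (i), we may assume $1<p<\infty$ in the theorem. After scaling, the block of $Q$ lies in a cube of side $5R_Q2^B$. Lemma~\ref{lem:separate} and Proposition~\ref{prop:tubes} cover it in $\tO(2^{dB}R_Q^d)$ time; the single pairs are tested directly. By \eqref{eq:volume}, the total is $\tO(2^{dB}n)$. Now apply Lemma~\ref{lem:reduction}.

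For the corollary, the two supports form a single block in a cube of side $L$. It can be covered in $\tO(L^d)$ time, by tubes if $1<p<\infty$ and by range trees otherwise. Apply Lemma~\ref{lem:refine}, choosing $\Lambda$ and bounding the error as in the proof of Lemma~\ref{lem:reduction}.
\end{proof}

\section{Arbitrary Norms}\label{sec:oracle}

\subsection{Covers in the Plane}\label{sec:plane}

For $d=2$, the size of a cover can be bounded by the number of points instead of the volume. No curvature is needed.

\begin{proposition}[Planar cover]\label{prop:plane}
Let $d=2$, let $N$ be $\kappa$-balanced, and let $A'\times Z'$ be a separated product with $m=|A'|+|Z'|$. A $t$-cover with stretch and depth $O(\log m)$ can be built in $\tO(m)$ time.
\end{proposition}

\begin{proof}
The line $x_2=2r$ strictly separates $A'$ from $Z'$. A \emph{portal} is a point of this line whose first coordinate is a multiple of $1/(\kappa\Lambda)$ in $[-9r,9r]$. We never list the portals. We store \emph{runs} of consecutive portals by their endpoints. Define
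\[
  f_a(x)=\Lambda N(x-a)+y_a,\qquad f_z(x)=\Lambda N(z-x)-y_z.
\]
The triangle inequality gives $f_a+f_z\ge s(a,z)\ge0$ everywhere. At a portal nearest to the point where the segment $az$ crosses the line, we have $f_a+f_z\le s(a,z)+2$.

\proofpart{Splitting the slack.}
Build one balanced binary tree with leaves $A'$ and another with leaves $Z'$. For a node $u$, let $F_u$ be the pointwise minimum of the functions at the leaves below it. If $u$ has parent $v$, put $G_u=F_u-F_v$. For each of the two roots, let $G_u$ be the sum of the two root functions. All $G_u$ are nonnegative. Moreover, $f_a+f_z$ is the sum of the $G_u$ on the paths from $a$ and $z$ to their roots, with the root term counted once.

Let $X_u$ be the set of portals where $G_u\le3t$. If $s(a,z)\le t$, then some portal lies in every $X_u$ on these two paths. Conversely, if such a portal exists, then $s(a,z)=O(t\log m)$.

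\proofpart{Computing the sets $X_u$.}
Let $a\ne a'$ be leaves of the same tree. If two portals lie on the same side of the line $aa'$, the four points form a convex quadrilateral, possibly degenerate, with $aa'$ as a side. In any norm, its diagonals have total length at least that of two opposite sides. Hence $f_a-f_{a'}$ is monotone along the portals on each side of the line $aa'$. For any $\theta$, the truth value of $f_a\le f_{a'}+\theta$ therefore changes at most three times, and binary search finds the changes.

Break ties by index. For a node with $k$ leaves, the successive minimizers then form a Davenport--Schinzel sequence of order $3$, which has length $O(k\log(2k))$~\cite{SharirAgarwal}. Merging from the leaves upward computes all $F_u$ in $\tO(m)$ time.

For a node $u$ with parent $v$, overlay the pieces of $F_u$ and $F_v$. On each piece, $X_u$ consists of $O(1)$ runs, found by binary search. For the roots, overlay the two root functions. Their sum is convex on each piece, so $X_u$ has at most one run there, again found by binary search. In total there are $\tO(m)$ runs.

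\proofpart{The network.}
Let $\Pi_u$ be the partition of the portals into runs obtained by cutting at the ends of the runs of $X_{u'}$, for all $u'$ in the subtree of $u$. Then $\sum_u|\Pi_u|=\tO(m)$, and the partition of a parent refines those of its children. Create a vertex $(u,J)$ for each $J\in\Pi_u$ with $J\subseteq X_u$. Add arcs as follows:
\begin{enumerate}[label=(\roman*)]
\item from $a$ to every $(a,J)$, and from every $(z,J)$ to $z$;
\item between $(u,J)$ and $(v,J')$ when $v$ is the parent of $u$ and $J'\subseteq J$, directed upward in the tree of $A'$ and downward in the tree of $Z'$;
\item from $(u,J)$ to $(v,J')$ when $u$ and $v$ are the roots of $A'$ and $Z'$ and $J\cap J'\ne\emptyset$.
\end{enumerate}
Each vertex $(v,J')$ has at most one arc of type (ii) per child. The number of intersecting pairs of runs in two partitions is linear in their sizes. So there are $\tO(m)$ arcs, and the depth is $O(\log m)$. The runs along a path shrink toward the roots. Hence $a$ reaches $z$ exactly when some portal lies in every $X_u$ on their two root paths, as required.
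\end{proof}

Lemma~\ref{lem:separate}, Proposition~\ref{prop:plane} and \eqref{eq:blocks} give covers of all blocks in $\tO(n)$ time. Lemma~\ref{lem:reduction} then proves Theorem~\ref{thm:oracle}(i). Each comparison above involves $O(1)$ values of the norm, so for $\ell_p$ it can be made on the word-RAM as in Section~\ref{sec:prelim}. This proves Theorem~\ref{thm:main}(iii).

\subsection{A Quadratic Lower Bound in Higher Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}(ii)]
We return to unscaled coordinates. Let $L$ be a large integer. Let $z_1,\ldots,z_m$ be the primitive integer vectors in $[L,2L)^d$. They are pairwise nonparallel. Primitive vectors have density $1/\zeta(d)$, so $m=\Theta(L^d)$.

\proofpart{A projection.}
Put $\xi=1/(5L^2)$, and define $\pi:\R^d\to\R^2$ by
\[
  \pi x=\Bigl(\sum_{k=1}^dx_k\xi^{k-1},\ \sum_{k=1}^dx_k\xi^{d(k-1)}\Bigr).
\]
Then $\lVert\pi x\rVert_2\le2\normI{x}$. For distinct $z,z'$ among the $z_j$,
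\[
  \det(\pi z,\pi z')=\sum_{k,l}(z_kz'_l-z'_kz_l)\,\xi^{(k-1)+d(l-1)},
\]
where subscripts denote coordinates. The exponents are distinct. The coefficients are integers of absolute value below $3L^2$, not all zero. Since $3L^2\xi/(1-\xi)\le3/4$, the first nonzero term dominates, and the determinant has absolute value at least $L^{-O(1)}$.

Put $\ell_j=\lVert\pi z_j\rVert_2\in[L,4L]$ and $u_j(x)=\langle\pi z_j,\pi x\rangle/\ell_j$. The determinant bound gives
\begin{equation}\label{eq:gap}
  u_j(z_j)=\ell_j,\qquad |u_{j'}(z_j)|\le\ell_j-L^{-O(1)}\quad(j'\ne j).
\end{equation}

\proofpart{The input.}
Since $d\ge3$, the kernel of $\pi$ contains a nonzero integer vector with entries $L^{O(1)}$. Divide it by a power of two to get a vector $e$ with $\normI{e}\le1/m$ and $O(\log L)$ fractional bits. The input consists of the points $a_i=-ie$ for $i\in[m]$, together with one dummy at each integer point of $[-15L,15L]^d$ other than the $z_j$. Thus $n=(30L+1)^d=\Theta(m)$.

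\proofpart{The norms.}
The vectors $z_j$ and $e$ are linearly independent. By Cramer's rule, there are linear forms $\chi_{ij}$ with coefficients of size $L^{O(1)}$ such that $\chi_{ij}(z_j)=-i^2$ and $\chi_{ij}(e)=2i$. For a sufficiently small $\eta=L^{-O(1)}$, define
\[
  \varphi_{ij}=3u_j+\eta\chi_{ij},
  \qquad
  N(x)=\max\Bigl\{\normI{x},\ \max_{i,j}|\varphi_{ij}(x)|\Bigr\}.
\]
Let $N_{ij}$ be the same maximum with $\varphi_{ij}$ omitted. All these norms are $7$-balanced. If $N_{ij}(x)\ne N(x)$, then $|\varphi_{ij}(x)|$ is the unique largest term. For each $x$, this happens for at most one pair $(i,j)$.

At the vector $z_j-a_i=z_j+ie$, we have
\[
  \varphi_{i'j}(z_j-a_i)=3\ell_j+\eta\bigl(i^2-(i-i')^2\bigr),
  \qquad
  \normI{z_j-a_i}\le2L.
\]
By \eqref{eq:gap} and the choice of $\eta$, the forms $\varphi_{i'j'}$ with $j'\ne j$ have absolute value at most $3\ell_j$ there. Hence
\[
  N(z_j-a_i)=3\ell_j+\eta i^2,
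\]
and $\varphi_{ij}$ exceeds every other term by at least $\eta$. Under $N$, all bijections between the $a_i$ and the $z_j$ therefore have the same cost $\Sigma\le14Lm$. Under $N_{ij}$, a bijection costs at most $\Sigma-\eta$ if it matches $a_i$ to $z_j$, and exactly $\Sigma$ otherwise.

\proofpart{Counting evaluations.}
Any assignment can be turned into such a bijection without evaluating the norm and without raising the cost. First return each dummy to its own site, swapping with the occupant if there is one. By the triangle inequality this is harmless, as in~\cite[Appendix C]{Gao}. Any $a_i$ that is then assigned outside $[-15L,15L]^d$ pays at least $15L$. Move it to a free $z_j$, where it pays at most $14L$.

Choose $C$ so that $n^{-C}\le\eta/(14Lm)$. Under $N_{ij}$, a $(1+n^{-C})$-approximation costs less than $\Sigma$, so its bijection matches $a_i$ to $z_j$.

Consider an algorithm that makes at most $q$ evaluations. Fix its random bits and run it on $N$. It behaves identically on all but at most $q$ of the $m^2$ norms $N_{ij}$, and its output on $N$ is correct for at most $m$ of them. Averaging over the random bits gives $q+m\ge\frac23m^2$. Hence $q=\Omega(n^2)$.
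\end{proof}

\section{Conclusion}

In every fixed dimension, the infinite grid can be replaced in linear time by linearly many points, without losing any optimal $\ell_p$ assignment. The remaining optimization takes nearly-linear time for $\ell_1$ and $\ell_\infty$. To high accuracy, the same holds for every norm in the plane, and for rational $p$ in every dimension when the input has few fractional bits. For arbitrary oracle norms in dimension at least three, quadratically many evaluations are necessary.

We do not know whether the factor $2^{dB}$ in Theorem~\ref{thm:main}(ii) can be removed, even for the Euclidean norm in $\R^3$. It arises from the midpoint count in Lemma~\ref{lem:total}.

\appendix

\section{Target-Restricted Variants}\label{sec:variants}

Let $Y\subseteq\R^d$ be a set of sites such that every unit cell contains between $1$ and $O(1)$ of them, and suppose that the sites of a cell can be listed in constant time. After a uniform scaling, this covers every full-rank lattice and every finite union of its translates. Each site may have an arbitrary positive integer capacity.

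\begin{proposition}[Periodic targets, capacities and obstacles]
Suppose that $m$ listed sites of $Y$ are forbidden. In $O(n+m)$ time we can list $O(n+m)$ sites that support every optimal assignment under every $\kappa$-balanced norm. For $Y=\Z^d$, Theorem~\ref{thm:main} holds for this variant with $n+m$ in place of $n$.
\end{proposition}

\begin{proof}
Give each forbidden site capacity $1$ and place a dummy input on it. Extend an optimal assignment by leaving the dummies in place. The extension is stable, if we read ``unused'' as ``not filled to capacity.'' The proof of Lemma~\ref{lem:local} needs only one site in each unit cell, so it applies to these $n+m$ inputs. Compute $\calQ$ as before, and list the allowed sites in the unit cells of the cubes $Q^{(5)}$. By \eqref{eq:volume}, there are $O(n+m)$ such cells.

For $Y=\Z^d$, build the transportation instance of Section~\ref{sec:flow} from the original inputs and the listed sites. Use the capacities, truncated at $n$, as demands. Then $M=O((n+m)^2)$. The cover constructions apply to arbitrary sets of integer points, so the rest of the proof is unchanged.
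\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACX}
P.~K. Agarwal, H.-C. Chang, and A.~Xiao.
Efficient algorithms for geometric partial matching. In \emph{SoCG}, 2019.

\bibitem{ABGV}
G.~Auricchio, F.~Bassetti, S.~Gualandi, and M.~Veneroni.
Computing Kantorovich--Wasserstein distances on $d$-dimensional histograms using $(d+1)$-partite graphs. In \emph{NeurIPS}, 2018.

\bibitem{BNW}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{BCMW}
P.~Bose, J.~Czyzowicz, P.~Morin, and D.~R. Wood.
The maximum number of edges in a three-dimensional grid-drawing. \emph{J. Graph Algorithms Appl.}, 8, 2004.

\bibitem{CCCK}
S.~Cabello, S.-W. Cheng, O.~Cheong, and C.~Knauer.
Geometric matching and bottleneck problems. In \emph{SoCG}, 2024.

\bibitem{CFM}
L.~A. Caffarelli, M.~Feldman, and R.~J. McCann.
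Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs. \emph{J. Amer. Math. Soc.}, 15, 2002.

\bibitem{CZ}
A.~P. Calder\'on and A.~Zygmund.
On the existence of certain singular integrals. \emph{Acta Math.}, 88, 1952.

\bibitem{CK}
P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42, 1995.

\bibitem{CKLPGS}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem{FoxLu}
E.~Fox and J.~Lu.
A deterministic near-linear time approximation scheme for geometric transportation. In \emph{FOCS}, 2023.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
Faster scaling algorithms for network problems. \emph{SIAM J. Comput.}, 18, 1989.

\bibitem{Gao}
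Y.~Gao.
Rectilinear matching to the integer grid in nearly-linear time. arXiv preprint, July 2026.

\bibitem{JP}
P.~M. Jacobs and J.~M. Phillips.
Optimizing computational-statistical runtime for Wasserstein distance estimation. arXiv:2605.20122, 2026.

\bibitem{Lueker}
G.~S. Lueker.
A data structure for orthogonal range queries. In \emph{FOCS}, 1978.

\bibitem{McDonald}
K.~McDonald.
ShuffleSnap: strided windowed exact reassignment for point-to-grid layout. arXiv:2612.06808, 2026.

\bibitem{Schmitzer}
B.~Schmitzer.
A sparse multiscale algorithm for dense optimal transport. \emph{J. Math. Imaging Vision}, 56, 2016.

\bibitem{SA}
R.~Sharathkumar and P.~K. Agarwal.
Algorithms for the transportation problem in geometric settings. In \emph{SODA}, 2012.

\bibitem{SharirAgarwal}
M.~Sharir and P.~K. Agarwal.
\emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

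\bibitem{Thorup}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51, 2004.

\bibitem{Wice}
A.~Wice.
Maximum flow and minimum-cost flow in near-linear time. arXiv:2612.21496, 2026.

\bibitem{Zuzic}
G.~Zuzic.
A simple boosting framework for transshipment. In \emph{ESA}, 2023.

\end{thebibliography}

\end{document}
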